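\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dbl}{\widetilde{\Sigma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Sharp upper bounds for Steklov eigenvalues in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on an orientable surface of genus $\gamma$ with connected
boundary, the supremum of the $k$-th Steklov eigenvalue times the length
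of the boundary equals $2\pi(\gamma+k)$ for every $k\ge\gamma$. In
particular, the supremum is determined for all eigenvalues of the
one-holed torus. We also prove that these are the only cases in which
Karpukhin's refinement of the Hersch--Payne--Schiffer and
Girouard--Polterovich inequalities is sharp, and that equality is
attained only by the first eigenvalue of the disk and of the one-holed
torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steklov spectrum}
Consider a compact connected Riemannian surface $\Sigma$ with smooth
nonempty boundary of length $L$. Unless we say otherwise, $\Sigma$ is
orientable, of genus $\gamma$, and has $l$ boundary components. A number
$\sigma$ is a Steklov eigenvalue if there is a nonzero harmonic function
$u$ on $\Sigma$ whose outward normal derivative satisfies
$\partial_nu=\sigma u$ on $\partial\Sigma$. We list the eigenvalues with
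multiplicity as $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$.

The number of eigenvalues smaller than $\sigma$ is the index of the form
\begin{equation}\label{Q}
  Q_\sigma(u)=\int_\Sigma|\nabla u|^2-\sigma\int_{\partial\Sigma}|u|^2\,ds,
  \qquad u\in H^1(\Sigma),
\end{equation}
that is, the largest dimension of a subspace on which it is negative
definite. Real and complex valued functions give the same index. The
spectrum thus depends only on the conformal structure and on the length
element $ds$ of the boundary. For $k\ge1$ we set
$$\sigma_k^*(\gamma,l)=\sup\,\sigma_kL,$$
the supremum being taken over all smooth metrics on $\Sigma$.

\subsection{Main results}
For the disk, Weinstock~\cite{wein} and Hersch, Payne and
Schiffer~\cite{HPS} proved that $\sigma_kL\le2\pi k$, and Girouard and
Polterovich~\cite{GP10} showed that $\sigma_k^*(0,1)=2\pi k$. For
arbitrary topology, Fraser and Schoen~\cite{FS11} (for $k=1$) and
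Girouard and Polterovich~\cite{GP12} (for all $k$) obtained
\begin{equation}\label{GP}
  \sigma_kL\le2\pi(\gamma+l)\,k.
\end{equation}
Karpukhin~\cite{K17} later replaced the product by a sum:
\begin{equation}\label{Kar}
  \sigma_kL\le2\pi(\gamma+l+k-1).
\end{equation}
Our main result says exactly when \eqref{Kar} is sharp.

\begin{theorem}\label{main}
For every genus $\gamma\ge0$ and every $k\ge\max(\gamma,1)$,
\begin{equation}\label{exact}
  \sigma_k^*(\gamma,1)=2\pi(\gamma+k).
\end{equation}
In all the remaining cases, that is, if $l\ge2$ or $k<\gamma$, one has
$\sigma_k^*(\gamma,l)<2\pi(\gamma+l+k-1)$.
\end{theorem}

The value \eqref{exact} is approached by surfaces degenerating to
$\gamma$ one-holed tori and $k-\gamma$ disks. The tori are given by the
next theorem, which also settles the equality case of \eqref{Kar}.

\begin{theorem}\label{attained}
\begin{enumerate}
\item[(i)] The one-holed torus
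$$\mathcal T=\{(z,y)\in\C^2:\ y^2=z^3-\tfrac15,\ |z|\le1\},$$
with any smooth conformal metric such that $ds=|dz|$ on the boundary,
has $\sigma_1=1$ and $L=4\pi$.
\item[(ii)] If a smooth metric gives equality in \eqref{Kar}, then
$k=l=1$ and $\gamma\le1$. Moreover, there is a holomorphic branched
cover $F$ of the unit disk by $\Sigma$, of degree $\gamma+1$, with
$\sigma_1\,ds=|dF|$ on $\partial\Sigma$.
\end{enumerate}
\end{theorem}

The proof of (ii) uses a new bound for the first eigenvalue. Recall that
the double $\dbl$ of $\Sigma$ is a closed Riemann surface of genus
$g=1-\chi(\Sigma)$ with an antiholomorphic involution $\tau$, such that
$\dbl/\tau=\Sigma$ and $\partial\Sigma$ is the fixed set of $\tau$. It
exists for nonorientable surfaces as well.

\begin{theorem}\label{gon}
Let $\Sigma$ be a compact connected surface with boundary, orientable or
not. If $\dbl$ carries a meromorphic function of degree $d\ge1$, then
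$\sigma_1L\le2\pi d$. Consequently
$\sigma_1L\le2\pi\lfloor2-\chi(\Sigma)/2\rfloor$, which for orientable
surfaces reads
\begin{equation}\label{half}
  \sigma_1L\le2\pi\bigl(\gamma+1+\lfloor l/2\rfloor\bigr).
\end{equation}
\end{theorem}

\subsection{Discussion}
It was expected in~\cite{GP12} that \eqref{GP} is sharp only for the
disk. Theorem~\ref{main} shows that there is exactly one more case,
$\gamma=l=k=1$. This single exception propagates to every genus and
gives \eqref{exact}. Besides the disk, the exact values in the literature
that we know of are those of the first eigenvalue of the annulus and of
the M\"obius band, found by Fraser and Schoen~\cite{FS16}; see the
survey~\cite{CGGS}.

The closest earlier work is that of Chen and Osting~\cite{CO}. They
maximized $\sigma_1L$ numerically in genus one, and found that for
connected boundary the optimum is a branched double cover of the disk.
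Theorem~\ref{attained}(i) was prompted by their computation, and we are
not aware of an earlier proof. The statement is a Steklov counterpart of
the fact that a double cover of the sphere gives equality in the
Yang--Yau inequality~\cite{YY} in genus two. That fact was conjectured
in~\cite{JLNNP} and proved by Nayatani and Shoda~\cite{NS}.

Several cases of Theorem~\ref{attained}(ii) were known. For the disk, it
was proved in~\cite{GP10} for $k=2$ and in~\cite{FS20} for $k\ge3$. For
$\gamma=0$, $l\ge2$ and $k=1$ see~\cite{FS11}. Our proof starts from the
mass parameter of~\cite{HPS}, which we use to weld disks to the boundary.
Its last step follows the strategy by which Karpukhin~\cite{K19} showed
that the Yang--Yau inequality is strict in genus greater than two: an
extremal surface can carry only one pencil of minimal degree, while
Brill--Noether theory provides several. The difficulty in our setting is
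that the other pencils need not be real, and then they do not give maps
to the disk. Theorem~\ref{gon} is what allows us to use them. As a
by-product, \eqref{half} improves the bound of~\cite{FS11} for all
$l\ge3$. When $l$ is large compared with $\gamma$, Kokarev's
bound~\cite{Kok}, which does not involve $l$, is better still.

The strict inequality in Theorem~\ref{main} is deduced from
Theorem~\ref{attained}(ii) and an existence theorem of
Petrides~\cite{Pet}. The latter is not used anywhere else; in particular,
\eqref{exact} does not depend on it.

We do not determine $\sigma_k^*(\gamma,l)$ in the cases where
\eqref{Kar} fails to be sharp. This leads to the following question.

\begin{question}
What is the value of $\sigma_1^*(2,1)$, which by Theorem~\ref{main} is
less than $6\pi$? For $l\ge2$, is it true that
$\sigma_k^*(\gamma,l)=\sigma_k^*(0,l)+2\pi\gamma$ once $k$ is large
enough?
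\end{question}

\section{Proof of Theorem~\ref{attained}(i) and of \eqref{exact}}

\subsection{Reduction to odd functions}
Put $t=1/5$ and $r=t^{1/3}=0.5848\ldots$. The map $z$ presents
$\mathcal T$ as a double cover of the closed unit disk, branched over the
three points $r\zeta^m$, where $\zeta=e^{2\pi i/3}$. Hence $\mathcal T$
has genus one, and its boundary is a single circle of length $4\pi$. The
spectrum splits according to parity under the involution
$(z,y)\mapsto(z,-y)$. Even eigenfunctions are lifted from the unit disk,
and their eigenvalues are $0,1,1,2,2,\dots$. It is therefore enough to
prove the following.

\begin{proposition}\label{odd}
Every nonzero odd harmonic function $u$ on $\mathcal T$, smooth up to the
boundary, satisfies $Q_1(u)>0$.
\end{proposition}

Write $q=Q_1/4\pi$. On the collar $\{r<|z|\le1\}$ we use polar
coordinates $z=|z|e^{i\theta}$ with $\theta\in\R/4\pi\Z$, chosen so that
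$y=z^{3/2}(1-tz^{-3})^{1/2}$. An odd function $w$ has boundary values
$\sum w_je^{ij\theta}$, where $j$ runs over $\frac12+\Z$. Minimizing the
energy on the collar mode by mode, with no condition on $|z|=r$, we get
$$\frac1{4\pi}\int_{r<|z|<1}|\nabla w|^2\ge\sum_j\lambda_j|w_j|^2,
\qquad \lambda_j=|j|\,\frac{1-r^{2|j|}}{1+r^{2|j|}}.$$
Since $r^3=1/5$, we have $\lambda_{\pm3/2}=1$. Since $r^5<1/9$, we have
$\lambda_j>2$ for $|j|\ge5/2$. Thus
\begin{equation}\label{high}
  q(w)\ge\frac1{4\pi}\int_{|z|<r}|\nabla w|^2+\sum_{|j|\ge5/2}|w_j|^2
  \qquad\text{if } w_{\pm1/2}=0.
\end{equation}

\subsection{The two lowest modes}
The modes $j=\pm1/2$ are handled with the help of an explicit harmonic
function. The forms $\omega_0=dz/y$ and $\omega_1=z\,dz/y$ are odd and
holomorphic on $\mathcal T$. The surface retracts onto the preimage of
the three segments $[0,r\zeta^m]$. Along a lift of such a segment,
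$y=\pm i\sqrt{t-|z|^3}$, so that for $a=0,1$
$$\int\omega_a=\mp i\,\zeta^{m(a+1)}P_a,\qquad
P_a=\int_0^r\frac{s^a\,ds}{\sqrt{t-s^3}}
=\frac{r^{a-1/2}}3\,B\Bigl(\frac{a+1}3,\frac12\Bigr).$$
Here $B$ is the beta function. Set
$$\kappa=\frac{P_1}{P_0}
=r\,\frac{\Gamma(2/3)\,\Gamma(5/6)}{\Gamma(1/3)\,\Gamma(7/6)}
=r\cdot0.6150\ldots=0.3596\ldots.$$
We shall only use that $0.35<\kappa<0.36$.

As $\zeta^2=\bar\zeta$, the closed form
$\omega_1+\kappa\,\overline{\omega_0}$ has zero integral along each of
the six lifted segments, so it is exact. Let $v$ be the odd harmonic
function with $2\,dv=\omega_1+\kappa\,\overline{\omega_0}$. Expand
$(1-s)^{-1/2}=\sum b_ns^n$, where $b_0=1$ and $0<b_n\le1/2$ for $n\ge1$.
On the collar,
$$v=\sum_{n\ge0}b_nt^n\left(\frac{z^{1/2-3n}}{1-6n}
-\kappa\,\frac{\bar z^{\,-1/2-3n}}{1+6n}\right).$$

Let $v_j$ and $e_j$ be the Fourier coefficients of $v$ and of
$\partial_nv-v$ on the boundary. They are real, and they vanish unless
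$j\in\frac12+3\Z$. We have
$$v_{1/2}=1-\kappa,\qquad e_{1/2}=\frac{3\kappa-1}2,$$
and for $n\ge1$
\begin{align*}
  v_{1/2-3n}&=-\frac{b_nt^n}{6n-1},&
  e_{1/2-3n}&=b_nt^n\Bigl(\frac12+\frac1{6n-1}\Bigr),\\
  v_{1/2+3n}&=-\frac{\kappa\,b_nt^n}{6n+1},&
  e_{1/2+3n}&=\kappa\,b_nt^n\Bigl(\frac12+\frac1{6n+1}\Bigr).
\end{align*}
It follows that $e_{1/2}v_{1/2}>0.025\cdot0.64=0.016$, whereas
$$\sum_{j\ne1/2}\bigl(|e_jv_j|+e_j^2\bigr)
\le\Bigl(\frac{63}{100}+\frac{99}{196}\kappa^2\Bigr)\sum_{n\ge1}b_n^2t^{2n}
<\frac{0.7}{96}<0.008.$$
Therefore
\begin{equation}\label{margin}
  \sum_je_jv_j-\sum_{j\ne1/2}e_j^2>0.008.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{odd}]
Since $v_{1/2}\ne0$, we can write $u=av+b\bar v+w$, with $w$ odd and
harmonic and $w_{\pm1/2}=0$. By Green's formula,
$q(v,f)=\sum e_j\overline{f_j}$ for every odd function $f$. The
frequencies of $v$ lie in $\frac12+3\Z$, and those of $\bar v$ lie in the
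disjoint set $-\frac12+3\Z$. Hence $q(v,\bar v)=0$ and
$$q(u)=(|a|^2+|b|^2)\sum_je_jv_j
+2\re\sum_{j\ne1/2}e_j\bigl(a\,\overline{w_j}+b\,\overline{w_{-j}}\bigr)+q(w).$$
The coefficients of $w$ that occur in the middle sum have distinct
indices, all of modulus at least $5/2$. Using \eqref{high} to complete
the squares, and then \eqref{margin}, we obtain
$$q(u)\ge0.008\,(|a|^2+|b|^2)+\frac1{4\pi}\int_{|z|<r}|\nabla w|^2.$$
If the right-hand side vanishes, then $a=b=0$ and the harmonic function
$w$ is constant. Being odd, it is zero.
\end{proof}

This proves Theorem~\ref{attained}(i).

\begin{remark}
The lowest odd eigenvalue depends continuously on the three branch
points, and it is strictly greater than $1$ on $\mathcal T$. Hence all
nearby double covers of the disk also have $\sigma_1L=4\pi$. The
maximizer on the one-holed torus is thus far from unique.
\end{remark}

\subsection{Higher genus}
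Fix $k\ge\max(\gamma,1)$. Let $\Sigma'$ be the disjoint union of $\gamma$
copies of $\mathcal T$ and $k-\gamma$ unit disks. Each of its $k$
components has $\sigma_1=1$, and its boundary has length
$2\pi(\gamma+k)$. We now glue the components together, as
in~\cite{GP10,FS20}. Only a lower bound on the eigenvalue is needed, so
the argument is short.

Given $\varepsilon>0$, join the components in a chain by $k-1$ bands
attached along short boundary arcs. This can be done so as to obtain a
smooth orientable Riemannian surface $\Sigma\supset\Sigma'$ of genus
$\gamma$ with connected boundary, together with a smooth function
$0\le f\le1$ on $\partial\Sigma$ which is supported in
$\partial\Sigma\cap\partial\Sigma'$ and satisfies
$\int f\,ds\ge2\pi(\gamma+k)-\varepsilon$.

Let $E\subset H^1(\Sigma)$ consist of the functions with mean zero on the
boundary of each component of $\Sigma'$. This subspace has codimension
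$k$, and for $u\in E$
$$\int_\Sigma|\nabla u|^2\ge\int_{\Sigma'}|\nabla u|^2
\ge\int_{\partial\Sigma'}|u|^2\,ds\ge\int_{\partial\Sigma}f|u|^2\,ds.$$
As $E$ is closed and contains no nonzero constant, there is $C>0$ such
that $\int_{\partial\Sigma}|u|^2ds\le C\int_\Sigma|\nabla u|^2$ on $E$.
For $\delta>0$, choose a smooth conformal metric whose boundary length
element is $(f+\delta)\,ds$. By the max-min principle it has
$\sigma_k\ge(1+C\delta)^{-1}$. Letting $\delta\to0$ and then
$\varepsilon\to0$ gives $\sigma_k^*(\gamma,1)\ge2\pi(\gamma+k)$. The
opposite inequality is \eqref{Kar}, so \eqref{exact} is proved. \qed

\section{Proof of Theorem~\ref{gon}}

\subsection{Extension into the ball}
Identify $\C\cup\{\infty\}$ with the unit sphere in $\R^3=\C\times\R$ by
$$S(z)=\frac{(z+\bar z,\ -i(z-\bar z),\ |z|^2-1)}{1+|z|^2}.$$
A meromorphic function $G$ of degree $d$ on $\dbl$ gives a map $S\circ G$
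of energy $8\pi d$. The point of the next lemma is that its boundary
values can be extended to $\Sigma$ with a quarter of this energy, if the
extension is allowed to enter the ball.

\begin{lemma}\label{ext}
There is a Lipschitz map $X:\Sigma\to\R^3$ with $X=S\circ G$ on
$\partial\Sigma$ and
$$\int_\Sigma|\nabla X|^2\le2\pi d.$$
If equality holds, then, after composing $G$ and $X$ with a rotation, we
have $|G|=1$ on $\partial\Sigma$, $X=(G,0)$ where $|G|\le1$, and
$X=(1/\bar G,0)$ where $|G|\ge1$.
\end{lemma}

\begin{proof}
Let $G^*=\overline{G\circ\tau}$. The boundary values of $S\circ G$ have
the meromorphic extension
$$Y=\frac{(G+G^*,\ -i(G-G^*),\ GG^*-1)}{1+GG^*}$$
to $\dbl$. This $\C^3$-valued map is not constant. It satisfies
$Y\circ\tau=\bar Y$, and $Y\cdot Y=1$ for the complex bilinear product.
Its polar divisor has degree at most $2d$. Indeed, after clearing the
denominators of $G$ and $G^*$, the expression $1+GG^*$ becomes a nonzero
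holomorphic section of a line bundle of degree $2d$, and the numerators
become holomorphic sections of the same bundle.

The vectors $\re Y$ and $\im Y$ are orthogonal, and their lengths are
$\cosh\rho$ and $\sinh\rho$ for some $\rho\ge0$. Define
$$X=\frac{e^{-\rho}}{\cosh\rho}\,\re Y,\qquad
\psi=\rho+\frac{e^{-2\rho}-1}2.$$
Both are $\tau$-invariant. On $\partial\Sigma$ we have $\rho=0$ and
$X=S\circ G$. Away from the poles of $Y$, the map $X$ is locally
Lipschitz and $\psi$ is of class $C^2$, because
$\rho=\operatorname{arsinh}|\im Y|$ and
$\psi=\rho^2-\frac23\rho^3+\cdots$. Near a pole of order $m$, in a local
coordinate $z$ centred there, the functions $\rho+m\log|z|$,
$\psi+m\log|z|$ and the map $X$ are smooth. By the divergence theorem,
the integral of $\Delta\psi$ over the complement of the poles is $2\pi$
times the degree of the polar divisor. Thus
\begin{equation}\label{flux}
  \int_{\dbl}\Delta\psi\le4\pi d.
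\end{equation}

We now compute on the open set $U=\{0<\rho<\infty\}$, which has full
measure, in the flat metric of a local coordinate $z$. Write
$Y=\cosh\rho\;a+i\sinh\rho\;b$, where $(a,b,c)$ is an orthonormal frame
of $\R^3$. Define real one-forms by $da=\vartheta\,b+\xi\,c$ and
$db=-\vartheta\,a+\eta\,c$. Then
$$dY=(\sinh\rho\;a+i\cosh\rho\;b)\,(d\rho-i\vartheta)
+(\cosh\rho\;\xi+i\sinh\rho\;\eta)\,c.$$
As $Y$ is holomorphic, there are functions $\alpha$ and $\beta$ with
$$d\rho-i\vartheta=\alpha\,dz,\qquad
\cosh\rho\;\xi+i\sinh\rho\;\eta=\beta\,dz.$$
In particular $|d\rho|=|\vartheta|=|\alpha|$ and
$|\xi|=|\beta|/\cosh\rho$. Put $p=e^{-\rho}/\cosh\rho\in(0,1)$. From
$X=e^{-\rho}a$ we get
$$|\nabla X|^2=2e^{-2\rho}|\alpha|^2+p^2|\beta|^2.$$

On the other hand, $|Y|^2=\cosh2\rho$ and
$$\Delta|Y|^2=4|Y_z|^2=4|\alpha|^2\cosh2\rho+4|\beta|^2.$$
Hence $\Delta\rho=2|\beta|^2/\sinh2\rho$, and
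$$\Delta\psi=2e^{-2\rho}|\nabla\rho|^2+(1-e^{-2\rho})\Delta\rho
=2e^{-2\rho}|\alpha|^2+2p|\beta|^2.$$
We conclude that
$$\Delta\psi-|\nabla X|^2=p(2-p)|\beta|^2\ge0.$$
By \eqref{flux}, the energy of $X$ on $\dbl$ is at most $4\pi d$. Its
energy on $\Sigma=\dbl/\tau$ is half of that.

In the case of equality, $\beta=0$ on $U$. Then $\xi=\eta=0$, so $c$ is
locally constant. By analytic continuation, $Y$ is everywhere orthogonal
to a fixed real unit vector, which we rotate to $(0,0,1)$. This means
that $GG^*=1$ and $Y=(\frac12(G+G^{-1}),\frac1{2i}(G-G^{-1}),0)$.
Therefore $e^{-\rho}=\min(|G|,|G|^{-1})$ and $a=(G/|G|,0)$, which gives
the stated formula for $X$.
\end{proof}

\subsection{The first eigenvalue}\label{hersch}
The push-forward of $ds$ by $S\circ G$ has no atoms. By Hersch's
lemma~\cite{Her}, we may compose $G$ with a M\"obius transformation so
that $\int_{\partial\Sigma}S\circ G\,ds=0$. The components of the map $X$
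of Lemma~\ref{ext} are then orthogonal to constants on $\partial\Sigma$,
and so
\begin{equation}\label{chain}
  \sigma_1L=\sigma_1\int_{\partial\Sigma}|X|^2\,ds
  \le\int_\Sigma|\nabla X|^2\le2\pi d.
\end{equation}
Every closed Riemann surface of genus $g$ carries a nonconstant
meromorphic function of degree at most $\lfloor(g+3)/2\rfloor$
\cite[Chapter V]{ACGH}. Since $g=1-\chi(\Sigma)$, which equals
$2\gamma+l-1$ in the orientable case, Theorem~\ref{gon} follows. \qed

\section{Proof of Theorem~\ref{attained}(ii)}

\subsection{Reduction to a branched cover}
Let $\sigma=\sigma_k$ and $Q=Q_\sigma$, so that $\ind Q\le k$. We first
give a proof of \eqref{Kar} from which the equality case can be read off.

\begin{proposition}\label{weld}
Inequality \eqref{Kar} holds. If it is an equality, then $l=1$ and there
is a holomorphic function $F$ on $\Sigma$, smooth up to the boundary,
such that
\begin{equation}\label{inner}
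  |F|=1\quad\text{and}\quad-i\bar F\,dF=\sigma\,ds
  \qquad\text{on }\partial\Sigma.
\end{equation}
It is a branched cover of the unit disk of degree $\gamma+k$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_l$ be the boundary components, with the boundary
orientation, and let $L_1,\dots,L_l$ be their lengths. Parametrize $C_j$
by $\theta_j\in\R/2\pi\Z$, where $d\theta_j=2\pi\,ds/L_j$. Attach to
$C_j$ the disk $\{|w|\ge1\}\cup\{\infty\}$ by the rule $w=e^{i\theta_j}$.
By conformal welding along smooth diffeomorphisms, we obtain a closed
Riemann surface $\widehat\Sigma$ of genus $\gamma$, in which $\Sigma$ and
the disks are embedded conformally, and smoothly up to their boundaries.
Denote by $p_j$ the point $w=\infty$ of the $j$-th disk.

Let $u$ be a meromorphic function on $\widehat\Sigma$ whose polar divisor
is at most $\sum n_jp_j$. It is holomorphic on $\Sigma$, and on $C_j$ it
has an expansion $u=\sum_{m\le n_j}c_{j,m}e^{im\theta_j}$. For a
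holomorphic function, Stokes' formula gives
\begin{equation}\label{stokes}
  \int_\Sigma|\nabla u|^2=-i\int_{\partial\Sigma}\bar u\,du.
\end{equation}
With $\mu_j=\sigma L_j/2\pi$, it follows that
\begin{equation}\label{diag}
  Q(u)=2\pi\sum_{j=1}^l\sum_{m\le n_j}(m-\mu_j)\,|c_{j,m}|^2.
\end{equation}

Set $d_j=\lceil\mu_j\rceil$, $D=\sum d_jp_j$ and $D'=\sum(d_j-1)p_j$. By
\eqref{diag}, the form $Q$ is negative definite on $H^0(D')$. The
Riemann--Roch theorem then yields
$$k\ge h^0(D')\ge\sum_jd_j-l-\gamma+1\ge\frac{\sigma L}{2\pi}-l-\gamma+1,$$
which is \eqref{Kar}.

Suppose that equality holds. Then $\mu_j=d_j$ for all $j$, $h^0(D')=k$,
and $h^0(D)\ge\deg D-\gamma+1=k+l$. The $Q$-orthogonal complement $Z$ of
$H^0(D')$ in $H^0(D)$ therefore has dimension at least $l$. We have
$Q\le0$ on $Z$ by \eqref{diag}, and $Q\ge0$ on $Z$ because $\ind Q\le k$.
So $Q=0$ on $Z$, and by \eqref{diag} every $u\in Z$ is a constant
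multiple of $e^{id_j\theta_j}$ on each $C_j$.

If $l\ge2$, some nonzero $u\in Z$ vanishes on $C_1$, which is impossible
for a holomorphic function. Hence $l=1$ and $d_1=\gamma+k$. The element
$F\in Z$ with boundary values $e^{id_1\theta_1}$ has the required
properties.
\end{proof}

For the rest of this section we assume equality in \eqref{Kar}, and we
put $d=\gamma+k$. By \eqref{inner} and the Cauchy--Riemann equations,
$\partial_nF=\sigma F$. Thus $\re F$ and $\im F$ are eigenfunctions with
eigenvalue $\sigma$. The double $\dbl$ has genus $2\gamma$, and $F$
extends to it by the rule $F\circ\tau=1/\bar F$, as a meromorphic
function of degree $d$. Let $\LL=F^*\mathcal O(1)$ be the corresponding
line bundle on $\dbl$.

\subsection{Higher eigenvalues}
The next estimate rules out equality for $k\ge2$.

\begin{proposition}\label{index}
We have $\ind Q\ge h^0(\LL^2)-2$.
\end{proposition}

\begin{proof}
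Let $A$ be the divisor of zeros of $F$. It lies in the interior of
$\Sigma$, and $\tau A$ is the divisor of poles. The space
$H^0(A+\tau A)\cong H^0(\LL^2)$ is invariant under the antilinear
involution $\varphi\mapsto\overline{\varphi\circ\tau}$. The fixed vectors
form a real vector space $\mathcal P$ of dimension $h^0(\LL^2)$.

Each $\varphi\in\mathcal P$ is real on $\partial\Sigma$, and $H=F\varphi$
is holomorphic on $\Sigma$. Let $u$ be the harmonic extension to $\Sigma$
of $\varphi|_{\partial\Sigma}$; the map $\varphi\mapsto u$ is injective.
It suffices to show that $Q(u)\le0$, with equality only if $u$ is a
linear combination of $\re F$ and $\im F$.

For a form $f\,dz$ or $f\,d\bar z$, write
$\|\cdot\|^2=\int_\Sigma|f|^2\,dx\,dy$. The form $\omega=u_z\,dz$ is
holomorphic, and $\int_\Sigma|\nabla u|^2=4\|\omega\|^2$. On the boundary
$H=Fu$, so \eqref{stokes} and \eqref{inner} give
$$2\|dH\|^2=-i\int_{\partial\Sigma}\bar H\,dH
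=\sigma\int_{\partial\Sigma}u^2\,ds-i\int_{\partial\Sigma}u\,du
=\sigma\int_{\partial\Sigma}u^2\,ds.$$
Therefore
\begin{equation}\label{one}
  Q(u)=4\|\omega\|^2-2\|dH\|^2.
\end{equation}
The forms $\overline{F\omega}$ and $\bar\omega$ are closed, and
$H\bar F=u$ on the boundary. Two applications of Stokes' formula give
\begin{equation}\label{two}
  \langle dH,F\omega\rangle
  =\frac i2\int_{\partial\Sigma}H\bar F\,\bar\omega
  =\frac i2\int_{\partial\Sigma}u\,\bar\omega=\|\omega\|^2.
\end{equation}

We claim that
\begin{equation}\label{three}
  2\|F\omega\|^2\le\|\omega\|^2.
\end{equation}
The function $W=H-Fu$ vanishes on $\partial\Sigma$, and it satisfies
$W_{\bar z}=-F\,\overline{u_z}$ and $W_{z\bar z}=-F_z\,\overline{u_z}$.
Integrating by parts, we find
\begin{equation}\label{four}
  \frac14\int_\Sigma|\nabla W|^2=\|F\omega\|^2
  =\int_\Sigma F_z\,\overline{u_z}\,\overline W\,dx\,dy.
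\end{equation}
The function $h=1-|F|^2$ is positive in the interior, vanishes exactly to
first order on the boundary, and satisfies $\Delta h=-4|F_z|^2$. Hence
$W/h$ is smooth up to the boundary, and
\begin{equation}\label{hardy}
  \int_\Sigma|\nabla W|^2=\int_\Sigma h^2\,|\nabla(W/h)|^2
  +4\int_\Sigma\frac{|F_z|^2|W|^2}h\,dx\,dy.
\end{equation}
Apply the Cauchy--Schwarz inequality to the last integral in
\eqref{four}, and then use \eqref{hardy}:
\begin{align*}
  \|F\omega\|^4
  &\le\int_\Sigma h\,|u_z|^2\,dx\,dy\;
  \int_\Sigma\frac{|F_z|^2|W|^2}h\,dx\,dy\\
  &\le\bigl(\|\omega\|^2-\|F\omega\|^2\bigr)\,\|F\omega\|^2.
\end{align*}
This proves \eqref{three}.

By \eqref{two} and \eqref{three},
$\|\omega\|^2\le\|dH\|\,\|\omega\|/\sqrt2$. So
$2\|\omega\|^2\le\|dH\|^2$, and $Q(u)\le0$ by \eqref{one}.

Suppose that $Q(u)=0$. If $\omega=0$, then $u$ is constant, and hence
zero. Otherwise equality holds in \eqref{three}, and \eqref{hardy} shows
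that $W=ch$ for a constant $c$. Differentiating in $\bar z$ gives
$u_z=\bar c\,F_z$, that is, $u=2\re(\bar cF)+c'$ with $c'\in\R$. Since
$\re(\bar cF)$ lies in the kernel of $Q$, we have $0=Q(u)=-\sigma Lc'^2$.
Thus $c'=0$.
\end{proof}

By the Riemann--Roch theorem on $\dbl$, we have
$h^0(\LL^2)\ge2d-2\gamma+1=2k+1$. Proposition~\ref{index} now gives
$k\ge h^0(\LL^2)-2\ge2k-1$. We conclude that
\begin{equation}\label{kone}
  k=1\qquad\text{and}\qquad h^0(\LL^2)=3.
\end{equation}

\subsection{The genus}
We now have $d=\gamma+1$ and $\sigma_1L=2\pi d$. It remains to show that
$\gamma\le1$.

\begin{lemma}\label{unique}
Every nonconstant meromorphic function $G$ on $\dbl$ of degree at most
$d$ is the composition of $F$ with a M\"obius transformation.
\end{lemma}

\begin{proof}
Normalize $G$ as in Section~\ref{hersch}. Since $\sigma_1L=2\pi d$, both
inequalities in \eqref{chain} are equalities. The first one shows that
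$X$ is harmonic and that $\partial_nX=\sigma_1X$. By the second one and
Lemma~\ref{ext}, we may regard $X$ as a complex valued function which
coincides with $G$ or with $1/\bar G$ on some open subset of $\Sigma$.

Being harmonic, $X$ is then holomorphic or antiholomorphic throughout
$\Sigma$. So one of the functions $X$, $\bar X$ is holomorphic and equals
$G$ or $1/G$ on all of $\Sigma$. Call it $f$. On the boundary we have
$|f|=1$ and $\partial_nf=\sigma_1f$, which means that
$-i\bar f\,df=\sigma_1\,ds$. Comparing with \eqref{inner}, we see that
$f/F$ is constant on $\partial\Sigma$, and hence everywhere.
\end{proof}

Let $W^1_d$ be the Brill--Noether scheme of line bundles of degree $d$ on
$\dbl$ having at least two independent sections, and let $K$ be the
canonical bundle. We use two classical facts about a curve of genus
$2\gamma$ and the degree $d=\gamma+1$, with $\gamma\ge1$.
\begin{enumerate}
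\item[(a)] If $h^0(\LL)=2$, then $\LL$ is an isolated reduced point of
$W^1_d$ provided that the multiplication map
$$H^0(\LL)\otimes H^0(K\otimes\LL^{-1})\to H^0(K)$$
is injective. If $\LL$ has no base points, the kernel of this map is
isomorphic to $H^0(K\otimes\LL^{-2})$
\cite[Chapter IV, \S4 and Chapter III, \S3]{ACGH}.
\item[(b)] If $W^1_d$ is finite, then its length is the Castelnuovo
number $\frac{(2\gamma)!}{\gamma!\,(\gamma+1)!}$
\cite[Chapter V, \S1]{ACGH}.
\end{enumerate}

Assume that $\gamma\ge1$. Any two independent sections of a line bundle
of degree $d$ have as their quotient a nonconstant meromorphic function
of degree at most $d$. By Lemma~\ref{unique} this degree is exactly $d$,
so the sections have no common zero, and the bundle is isomorphic to
$\LL$. Thus $\LL$ is the only point of $W^1_d$. Moreover $h^0(\LL)=2$,
since otherwise $\LL$ would have two independent sections with a common
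zero. By \eqref{kone} and the Riemann--Roch theorem,
$$h^0(K\otimes\LL^{-2})=h^0(\LL^2)-(2d-2\gamma+1)=0.$$
By (a), the scheme $W^1_d$ is a single reduced point. The number in (b)
is at least $2$ when $\gamma\ge2$, so $\gamma=1$. The proof of
Theorem~\ref{attained} is complete. \qed

\section{End of the proof of Theorem~\ref{main}}

Formula \eqref{exact} was proved in Section~2. For the strict inequality
we use the following result of Petrides~\cite{Pet}; see
also~\cite[Section~5]{CGGS}. It says that a supremum which is not
attained is accounted for by a degeneration of the surface. We record
only those constraints on the limiting surfaces that we need.

\begin{theorem}[Petrides]\label{petrides}
If $\sigma_k^*(\gamma,l)$ is not attained by a smooth metric, then
$$\sigma_k^*(\gamma,l)\le\sum_{i=1}^s\sigma_{k_i}^*(\gamma_i,l_i)$$
for some $s\ge1$ and some integers $\gamma_i\ge0$, $l_i\ge1$, $k_i\ge1$
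such that
$$\sum_ik_i=k,\qquad\sum_i\gamma_i\le\gamma,\qquad
\sum_i(\gamma_i+l_i-1)\le\gamma+l-1,$$
and such that $(\gamma_1,l_1)\ne(\gamma,l)$ if $s=1$.
\end{theorem}

We show by induction on $k+2\gamma+l$ that the equality
$\sigma_k^*(\gamma,l)=2\pi(\gamma+l+k-1)$ forces $l=1$ and $\gamma\le k$.
If the supremum is attained, this follows from
Theorem~\ref{attained}(ii). Otherwise, Theorem~\ref{petrides} and
\eqref{Kar} give
\begin{align*}
  2\pi(\gamma+l+k-1)&\le\sum_i\sigma_{k_i}^*(\gamma_i,l_i)\\
  &\le2\pi\sum_i(\gamma_i+l_i+k_i-1)\le2\pi(\gamma+l+k-1).
\end{align*}
All these inequalities are therefore equalities. The constraints in
Theorem~\ref{petrides} imply that $k_i+2\gamma_i+l_i<k+2\gamma+l$ for
each $i$. By the induction hypothesis, $l_i=1$ and $\gamma_i\le k_i$.
Hence
$$\gamma+l-1=\sum_i\gamma_i\le\min(\gamma,k),$$
so that $l=1$ and $\gamma\le k$. \qed

\begin{thebibliography}{99}

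\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267,
Springer, 1985.

\bibitem{CO} H.~Chen and B.~Osting, \emph{Computation of free boundary
minimal tori via extremal Steklov eigenvalues}, arXiv:2610.25787.

\bibitem{CGGS} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher, \emph{Some
recent developments on the Steklov eigenvalue problem}, Rev. Mat.
Complut. 37 (2024), 1--161.

\bibitem{FS11} A.~Fraser and R.~Schoen, \emph{The first Steklov
eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. 226
(2011), 4011--4030.

\bibitem{FS16} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and
minimal surfaces in the ball}, Invent. Math. 203 (2016), 823--890.

\bibitem{FS20} A.~Fraser and R.~Schoen, \emph{Some results on higher
eigenvalue optimization}, Calc. Var. Partial Differential Equations 59
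(2020); arXiv:1910.03547.

\bibitem{GP10} A.~Girouard and I.~Polterovich, \emph{On the
Hersch--Payne--Schiffer inequalities for Steklov eigenvalues}, Funct.
Anal. Appl. 44 (2010), 106--117.

\bibitem{GP12} A.~Girouard and I.~Polterovich, \emph{Upper bounds for
Steklov eigenvalues on surfaces}, Electron. Res. Announc. Math. Sci. 19
(2012), 77--85.

\bibitem{Her} J.~Hersch, \emph{Quatre propri\'et\'es
isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad.
Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{HPS} J.~Hersch, L.~E.~Payne and M.~M.~Schiffer, \emph{Some
inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57
(1975), 99--114.

\bibitem{JLNNP} D.~Jakobson, M.~Levitin, N.~Nadirashvili, N.~Nigam and
I.~Polterovich, \emph{How large can the first eigenvalue be on a surface
of genus two?}, Int. Math. Res. Not. (2005), no.~63, 3967--3985.

\bibitem{K17} M.~Karpukhin, \emph{Bounds between Laplace and Steklov
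eigenvalues on nonnegatively curved manifolds}, Electron. Res. Announc.
Math. Sci. 24 (2017), 100--109.

\bibitem{K19} M.~Karpukhin, \emph{On the Yang--Yau inequality for the
first Laplace eigenvalue}, Geom. Funct. Anal. 29 (2019), 1864--1885.

\bibitem{Kok} G.~Kokarev, \emph{Variational aspects of Laplace
eigenvalues on Riemannian surfaces}, Adv. Math. 258 (2014), 191--239.

\bibitem{NS} S.~Nayatani and T.~Shoda, \emph{Metrics on a closed surface
of genus two which maximize the first eigenvalue of the Laplacian}, C. R.
Math. Acad. Sci. Paris 357 (2019), 84--98.

\bibitem{Pet} R.~Petrides, \emph{Maximizing Steklov eigenvalues on
surfaces}, J. Differential Geom. 113 (2019), 95--188.

\bibitem{wein} R.~Weinstock, \emph{Inequalities for a classical
eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\bibitem{YY} P.~C.~Yang and S.-T.~Yau, \emph{Eigenvalues of the Laplacian
of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm.
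Sup. Pisa Cl. Sci. (4) 7 (1980), 55--63.

\end{thebibliography}

\end{document}
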